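\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Depinning of directed polymers at any temperature]{Directed polymers in dimension three and higher are not pinned by a weak defect line, at any temperature}
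\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A directed polymer in a random environment is rewarded for the time it spends near a fixed line. It was predicted in the 1990s that in spatial dimension $d\ge2$ a small reward does not pin the polymer, however strong the disorder. We prove this for polymers in continuous space in every dimension $d\ge 3$, at all temperatures including zero. The main step at positive temperature holds in every dimension and for every strength of disorder: the averaged polymer measure satisfies a heat kernel upper bound, jointly at any number of times.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Let $(X=(X_t)_{t\ge0},P)$ be a random walk on $\R^d$, started at the origin, whose steps have a density $p$. The environment $((\omega_t)_{t\ge1},\P)$ is an i.i.d.\ sequence of stationary random fields on $\R^d$ with continuous sample paths. We allow any spatial dependence, and assume that
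\begin{equation}\label{eq:expmom}
e^{\lambda(\beta)}:=\E\big[e^{\beta\omega_1(0)}\big]<\infty
\end{equation}
at the inverse temperature $\beta\ge0$ under consideration. A defect along the time axis is described by a bounded integrable function $V\colon\R^d\to[0,\infty)$ and a strength $u\ge0$. We set
\begin{equation}\label{eq:Z}
H_n(X):=\sum_{t=1}^n\omega_t(X_t),\qquad L_n(X):=\sum_{t=1}^nV(X_t),\qquad Z_n^{\beta,u}:=E\big[e^{\beta H_n(X)+uL_n(X)}\big].
\end{equation}
The polymer measure without defect is $\mu_{\omega,n}^\beta(\dd X):=e^{\beta H_n(X)}P(\dd X)/Z_n^{\beta,0}$. This is the continuous-space form of the directed polymer, as studied in \cite{BL19,BD23}.

In dimension $d\ge3$, directed polymers have a \emph{weak disorder} phase at small $\beta$, where $W_n^\beta:=e^{-n\lambda(\beta)}Z_n^{\beta,0}$ has a positive limit. At large $\beta$ they typically have a \emph{strong disorder} phase, where the limit is zero. See \cite{CY06} for the lattice model and \cite{CY05,MSZ16} for Brownian models. On the lattice, weak disorder is equivalent to $L^q$-boundedness of $W_n^\beta$ for some $q>1$ \cite{J22,FJ23,JL24}. Such moment bounds allow one to transfer estimates from the walk to the polymer, up to the local limit theorem \cite{J23,JL26}. This method stops at the critical point, and it is natural to ask which properties of the walk survive beyond it.

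\smallskip A classical instance of this question is whether the polymer remains transient, in the sense that a weak defect cannot capture it. Define
\begin{equation}\label{eq:uc}
f(\beta,u):=\limsup_{n\to\infty}\frac1n\E\Big[\log\frac{Z_n^{\beta,u}}{Z_n^{\beta,0}}\Big]\ge0,\qquad u_c(\beta):=\sup\{u\ge0\colon f(\beta,u)=0\}.
\end{equation}
The polymer is \emph{pinned} when $u>u_c(\beta)$. The problem arose in the study of flux lines in superconductors with columnar defects, and the prediction for $\beta>0$ is that $u_c=0$ in $d=1$ and $u_c>0$ in $d\ge2$ \cite{TL93,BK94,HN95}. In $d=1$, the first half was proved for exactly solvable last passage percolation in \cite{BSS14}, and the high temperature regime was analyzed in \cite{AY15}.

As for the second half, Jensen's inequality gives $\E[\log Z_n^{\beta,u}]\le n\lambda(\beta)+\log Z_n^{0,u}$. Hence $u_c(\beta)\ge u_c(0)$ whenever $\E[\log W_n^\beta]=o(n)$, which covers weak disorder. When $W_n^\beta$ decays exponentially, this bound is off by a term of order $n$ already at $u=0$, and says nothing about $u_c$. To our knowledge, $u_c>0$ has not been proved in that regime. In this paper, we prove it for $d\ge3$ and every $\beta$, and also at zero temperature.

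\section{Main results}
\label{sec:result}

We make the following assumption on the walk. Examples are given in Section~\ref{sec:cond}.
\begin{condition}\label{cond:1}
We have $p=e^{-K}$ with $K\in C^1(\R^d)$, and there exists $\kappa>0$ such that
\begin{equation}\label{eq:cond1}
K(z+v)\le K(z)+\nabla K(z)\cdot v+\frac\kappa2|v|^2\qquad\text{for all }z,v\in\R^d.
\end{equation}
\end{condition}

Our main result shows that a weak defect changes the logarithm of the partition function by a bounded amount only. Let
\[
\varepsilon(u):=\Big(\frac\kappa\pi\Big)^{d/2}\int_{\R^d}\big(e^{uV(x)}-1\big)\dd x,
\]
and note that $\varepsilon(u)\to0$ as $u\to0$.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and assume Condition~\ref{cond:1}. If $\varrho:=\varepsilon(u)\sum_{j\ge1}j^{-d/2}<1$, then for every $\beta$ and every environment satisfying \eqref{eq:expmom},
\begin{equation}\label{eq:main}
\sup_{n\in\N}\E\Big[\frac{Z_n^{\beta,u}}{Z_n^{\beta,0}}\Big]\le\frac1{1-\varrho}.
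\end{equation}
In particular $u_c(\beta)\ge u_0$, for a constant $u_0>0$ that depends only on $d$, $\kappa$ and $V$.
\end{theorem}

This is a consequence of the following estimate, which is valid in all dimensions.

\begin{theorem}\label{thm:heat}
Let $d\ge1$ and assume \eqref{eq:expmom} and Condition~\ref{cond:1}. For all $0=t_0<t_1<\dots<t_k\le n$, the law of $(X_{t_1},\dots,X_{t_k})$ under the averaged measure $\E[\mu_{\omega,n}^\beta(\cdot)]$ has a density bounded by
\begin{equation}\label{eq:heat}
\prod_{i=1}^k\Big(\frac{\kappa}{\pi(t_i-t_{i-1})}\Big)^{d/2}.
\end{equation}
\end{theorem}

For Gaussian steps of covariance $\kappa^{-1}I$ and $\beta=0$, the maximum of the density is \eqref{eq:heat} with $2\pi$ in place of $\pi$. Thus the bound is optimal up to a factor $2^{d/2}$ per time. For Gaussian steps, we also have an exact comparison, which says that disorder never favors pinning.

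\begin{theorem}\label{thm:gauss}
Let $d\ge1$, assume \eqref{eq:expmom} and let $p$ be a centered Gaussian density. Suppose that $V(x)=\int e^{-s|x|^2}\nu(\dd s)$ for a finite measure $\nu$ on $(0,\infty)$. Then for all $u\ge0$ and $n\in\N$,
\[
\E\Big[\frac{Z_n^{\beta,u}}{Z_n^{\beta,0}}\Big]\le Z_n^{0,u}.
\]
Consequently, $f(\beta,u)\le f(0,u)$ and $u_c(\beta)\ge u_c(0)$.
\end{theorem}

At zero temperature, the logarithm of the partition function is replaced by
\[
G_n^u:=\sup_\gamma\Big\{H_n(\gamma)-\sum_{t=1}^nK(\gamma_t-\gamma_{t-1})+uL_n(\gamma)\Big\},
\]
where $\gamma=(\gamma_1,\dots,\gamma_n)\in(\R^d)^n$ and $\gamma_0:=0$. If $\omega\equiv0$, $K$ is minimal at the origin and $V(0)>0$, then every $u>0$ pins the optimal path. Depinning must therefore be caused by the disorder, and we need a non-degeneracy assumption.

\begin{condition}\label{cond:2}
Almost surely $G_n^0<\infty$ for all $n$. Moreover, there exist $r>1$ and a continuous function $\psi\colon\R^d\to[0,2]$, with $\psi(x)=2$ for $|x|\le1$ and $\psi(x)=0$ for $|x|\ge r$, such that the law of $\omega_1+\psi$ has a density $D$ with respect to the law of $\omega_1$ and $\E[D(\omega_1)^4]<\infty$.
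\end{condition}

\begin{theorem}\label{thm:zero}
Let $d\ge3$ and $V\le\1_{\{|x|\le1\}}$, and assume Conditions~\ref{cond:1} and~\ref{cond:2}. Then there exists $u_0>0$ such that
\[
\sup_{n\in\N}\E\big[G_n^u-G_n^0\big]\le3\qquad\text{for all }u\le u_0.
\]
\end{theorem}

\begin{remark}
Since $\log Z_n^{\beta,u}$ is convex in $u$, Theorem~\ref{thm:main} implies that, for small $u$, the expected value of $L_n$ under the polymer measure \emph{with} defect is bounded in $n$. For large $u$, the polymer is pinned, provided that $V\ge c>0$ on some ball and $\E[|\omega_1(0)|]<\infty$. Indeed, restricting the walk to that ball and using Jensen's inequality gives $\E[\log Z_n^{\beta,u}]\ge n(cu-C)$, while $\E[\log Z_n^{\beta,0}]\le n\lambda(\beta)$. Hence $0<u_c(\beta)<\infty$ for every $\beta$.
\end{remark}

\begin{remark}
The case $k=1$ of Theorem~\ref{thm:heat} shows that the polymer is never subdiffusive:
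\[
\sup_{x\in\R^d}\E\big[\mu_{\omega,n}^\beta(|X_n-x|\le\delta\sqrt n)\big]\le C\delta^d,
\]
where $C$ depends only on $d$ and $\kappa$. Since \eqref{eq:heat} is uniform in space, the proof of Theorem~\ref{thm:main} also applies to a defect placed along any deterministic curve.
\end{remark}

\begin{remark}\label{rem:open}
We do not prove the full prediction. The lattice model is not covered, and neither is dimension $d=2$. For $d\le2$, our argument gives only
\begin{equation}\label{eq:lowdim}
f(\beta,u)\le\pi\varepsilon(u)^2\quad(d=1),\qquad f(\beta,u)\le-\log\big(1-e^{-1/\varepsilon(u)}\big)\quad(d=2).
\end{equation}
\end{remark}

\section{Consequences of Condition~\ref{cond:1}}
\label{sec:shear}

The proofs exploit the invariance of the environment under time-dependent translations, or shears. This symmetry is well known: see \cite{SVBO88} for its use in physics, \cite{J20} for a comparison of partition functions based on it and \cite{DEHP24} for minimal surfaces. Its use together with a second order bound on a non-quadratic kinetic energy follows \cite{BD23}. Here we apply it to a family of shears whose dimension grows with $n$, so that the dependence of the constants on that dimension matters.

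\smallskip Fix $n$ and a non-empty set $T=\{t_1<\dots<t_k\}\subseteq\{1,\dots,n\}$. Write $t_0:=0$, $\Delta_i:=t_i-t_{i-1}$ and $\gamma_T:=(\gamma_{t_1},\dots,\gamma_{t_k})$. For $y\in\sE:=(\R^d)^k$, let $b^y$ be the path with $b^y_0=0$ and $b^y_{t_i}=y_i$ that is affine between these times and constant after $t_k$. With the convention $y_0:=0$, we equip $\sE$ with the Euclidean norm
\[
\|y\|^2:=\kappa\sum_{t=1}^n|b^y_t-b^y_{t-1}|^2=\kappa\sum_{i=1}^k\frac{|y_i-y_{i-1}|^2}{\Delta_i}.
\]
Let $\langle\cdot,\cdot\rangle$ be the associated inner product and $B_R:=\{y\in\sE\colon\|y\|\le R\}$. The associated volume is
\begin{equation}\label{eq:J}
\vol(\dd y)=J\,\dd y,\qquad\text{where }J:=\prod_{i=1}^k\Big(\frac\kappa{\Delta_i}\Big)^{d/2}.
\end{equation}
The logarithmic weight of a path $\gamma$, for the walk with the additional drift $b^y$, is
\[
A_y(\gamma):=\beta H_n(\gamma)-\sum_{t=1}^nK\big(\gamma_t-\gamma_{t-1}-b^y_t+b^y_{t-1}\big).
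\]
Let $\eta_y(\gamma)\in\sE$ be its gradient in $y$ with respect to $\langle\cdot,\cdot\rangle$, that is,
\[
\langle\eta_y(\gamma),v\rangle=\sum_{t=1}^n\nabla K\big(\gamma_t-\gamma_{t-1}-b^y_t+b^y_{t-1}\big)\cdot(b^v_t-b^v_{t-1})\qquad\text{for all }v\in\sE.
\]
Finally, set $\ell_\gamma(y):=A_y(\gamma)+\frac12\|y\|^2$ and $\omega^y_t(x):=\omega_t(x+b^y_t)$.

\begin{lemma}\label{lem:shear}
Assume Condition~\ref{cond:1}.
\begin{enumerate}
\item[(i)] For every $y\in\sE$, the environment $\omega^y$ has the same law as $\omega$. Moreover,
\[
A_y(\gamma;\omega)=A_0(\gamma-b^y;\omega^y),\qquad\eta_y(\gamma)=\eta_0(\gamma-b^y),\qquad\gamma_T-y=(\gamma-b^y)_T.
\]
\item[(ii)] For every path $\gamma$ and all $x,y\in\sE$,
\begin{equation}\label{eq:support}
\ell_\gamma(x)\ge\ell_\gamma(y)+\langle y+\eta_y(\gamma),x-y\rangle.
\end{equation}
In particular, $\ell_\gamma$ is convex.
\end{enumerate}
\end{lemma}

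\begin{proof}
The first claim in \textbf{part (i)} holds because the fields $\omega_t$ are independent and stationary. The identities follow from the definitions.

For \textbf{part (ii)}, note that $y\mapsto b^y$ is linear. Applying \eqref{eq:cond1} to each step gives
\[
A_x(\gamma)\ge A_y(\gamma)+\langle\eta_y(\gamma),x-y\rangle-\tfrac12\|x-y\|^2.
\]
Adding $\frac12\|x\|^2=\frac12\|y\|^2+\langle y,x-y\rangle+\frac12\|x-y\|^2$ yields \eqref{eq:support}.
\end{proof}

In both the positive and the zero temperature case, we will combine \eqref{eq:support} with the elementary inequality
\begin{equation}\label{eq:minty}
\langle v,w\rangle\le\tfrac14\|v+w\|^2.
\end{equation}
It suggests labeling a point of a convex function by the sum of the point and a subgradient. This parametrization is due to Minty \cite{M62}.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:heat}}
\label{sec:proof}

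We keep the notation of Section~\ref{sec:shear} and set
\[
Z(y):=\int e^{A_y(\gamma)}\dd\gamma,\qquad\mu_y(\gamma):=\frac{e^{A_y(\gamma)}}{Z(y)},\qquad\Psi(y):=\log Z(y)+\tfrac12\|y\|^2=\log\int e^{\ell_\gamma(y)}\dd\gamma.
\]
Then $\mu_0$ is the density of $(X_1,\dots,X_n)$ under $\mu_{\omega,n}^\beta$. By Lemma~\ref{lem:shear}(ii) and H\"older's inequality, $\Psi$ is convex. By Lemma~\ref{lem:shear}(i) and \eqref{eq:expmom}, it is almost surely finite on a countable dense set, and hence everywhere. We work on this event.

The idea is to dominate all the densities $\mu_y$, for $y$ in a large ball, by a single measure on paths whose mass is comparable to the volume of the ball. Such bounds are familiar from universal coding \cite{S87}. For $\zeta\in\sE$, let $x(\zeta)$ be the unique minimizer of $x\mapsto\Psi(x)+\frac12\|x-\zeta\|^2$. It depends continuously on $\zeta$, and $\zeta-x(\zeta)$ is a subgradient of $\Psi$ at $x(\zeta)$.

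\begin{lemma}\label{lem:key}
For all $y,\zeta\in\sE$ and every path $\gamma$,
\[
\mu_{x(\zeta)}(\gamma)\ge\mu_y(\gamma)\exp\Big(-\frac14\|\zeta-2y-\eta_y(\gamma)\|^2\Big).
\]
\end{lemma}

\begin{proof}
Write $x:=x(\zeta)$ and $m:=y+\eta_y(\gamma)$. By \eqref{eq:support} and the subgradient property,
\[
\ell_\gamma(x)\ge\ell_\gamma(y)+\langle m,x-y\rangle\qquad\text{and}\qquad-\Psi(x)\ge-\Psi(y)-\langle\zeta-x,x-y\rangle.
\]
Since $\log\mu_y(\gamma)=\ell_\gamma(y)-\Psi(y)$ for every $y$, adding these inequalities gives
\[
\log\mu_x(\gamma)\ge\log\mu_y(\gamma)-\langle\zeta-x-m,x-y\rangle.
\]
By \eqref{eq:minty}, the inner product is at most $\frac14\|\zeta-m-y\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
For $R,M>0$, define
\[
\rho(\gamma):=\int_{B_{2R+2M}}\mu_{x(\zeta)}(\gamma)\vol(\dd\zeta),\qquad c_M:=\int_{B_M}e^{-\|\zeta\|^2/4}\vol(\dd\zeta).
\]
Each $\mu_x$ is a probability density, so $\int\rho(\gamma)\dd\gamma=\vol(B_{2R+2M})$. If $y\in B_R$ and $\|\eta_y(\gamma)\|\le M$, then the ball of radius $M$ around $2y+\eta_y(\gamma)$ is contained in $B_{2R+2M}$. In that case, Lemma~\ref{lem:key} gives
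\begin{equation}\label{eq:dominate}
\mu_y(\gamma)\le c_M^{-1}\rho(\gamma).
\end{equation}
Now let $\varphi\ge0$ be a measurable function on $\sE$ and set
\[
I(y):=\int\varphi(\gamma_T-y)\1_{\{\|\eta_y(\gamma)\|\le M\}}\,\mu_y(\gamma)\dd\gamma.
\]
Using \eqref{eq:dominate} and integrating first over $y$, we obtain almost surely
\begin{equation}\label{eq:integrated}
\int_{B_R}I(y)\vol(\dd y)\le c_M^{-1}\vol(B_{2R+2M})\int_\sE\varphi(y)\vol(\dd y).
\end{equation}
By Lemma~\ref{lem:shear}(i), $\E[I(y)]=\E[I(0)]$ for all $y$. Taking expectations in \eqref{eq:integrated} and recalling \eqref{eq:J}, we find
\[
\E[I(0)]\le c_M^{-1}\Big(\frac{2R+2M}R\Big)^{dk}J\int_\sE\varphi(y)\dd y.
\]
Let first $R\to\infty$ and then $M\to\infty$. Since $c_M\to(4\pi)^{dk/2}$, monotone convergence yields
\[
\E\Big[\int\varphi(X_T)\,\mu_{\omega,n}^\beta(\dd X)\Big]\le\pi^{-dk/2}J\int_\sE\varphi(y)\dd y.
\]
The constant $\pi^{-dk/2}J$ equals \eqref{eq:heat}.
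\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We expand
\[
e^{uL_n(X)}=\sum_{T\subseteq\{1,\dots,n\}}\prod_{t\in T}\big(e^{uV(X_t)}-1\big).
\]
All terms are non-negative, and Theorem~\ref{thm:heat} applies to each term with $T\neq\emptyset$. Therefore, for every $s\ge0$,
\begin{equation}\label{eq:renewal}
\begin{split}
\E\Big[\frac{Z_n^{\beta,u}}{Z_n^{\beta,0}}\Big]&=\E\Big[\int e^{uL_n(X)}\mu_{\omega,n}^\beta(\dd X)\Big]\le\sum_{T\subseteq\{1,\dots,n\}}\prod_{i=1}^{|T|}\frac{\varepsilon(u)}{\Delta_i^{d/2}}\\
&\le e^{sn}\sum_{k\ge0}\Big(\varepsilon(u)\sum_{j\ge1}j^{-d/2}e^{-sj}\Big)^k.
\end{split}
\end{equation}
The choice $s=0$ gives \eqref{eq:main}, and then $f(\beta,u)=0$ by Jensen's inequality.
\end{proof}

The bounds \eqref{eq:lowdim} also follow from \eqref{eq:renewal}, because $\sum_jj^{-1/2}e^{-sj}\le\sqrt{\pi/s}$ and $\sum_jj^{-1}e^{-sj}=-\log(1-e^{-s})$.

\section{Proof of Theorem~\ref{thm:gauss}}
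\label{sec:gauss}

We need the following inequality. It is a version for stationary fields of the comparison between the spread and the magnitude of a positive definite metric space, see \cite{W15,LM16}. We include a direct proof.

\begin{lemma}\label{lem:ratio}
Let $U>0$ be a measurable stationary random field on $\R^N$ with $\E[U(0)]<\infty$. Let $\xi$ be an independent centered Gaussian vector, possibly degenerate, and set $\overline U(b):=E_\xi[U(b+\xi)]$. Then $\E[U(0)/\overline U(0)]\le1$.
\end{lemma}

\begin{proof}
For $M>0$, let $g:=\min(1/\overline U,M/U)$, $h:=Ug=\min(U/\overline U,M)$ and $a:=\E[h(0)]$. Write $\xi=\xi_1-\xi_2$ with i.i.d.\ Gaussian vectors $\xi_1,\xi_2$. By Jensen's inequality and stationarity,
\[
a^2\le\E\big[E_{\xi_1}[h(\xi_1)]^2\big]=\E E_\xi[h(0)h(\xi)].
\]
Next we use $g(0)g(\xi)\le\frac12(g(0)^2+g(\xi)^2)$. By stationarity and the symmetry of $\xi$, the two resulting terms have the same expectation. Thus
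\[
\E E_\xi[h(0)h(\xi)]\le\E\big[U(0)\overline U(0)g(0)^2\big]\le\E[U(0)g(0)]=a.
\]
Since $a\le M$ is finite, we get $a\le1$. It remains to let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Expanding the exponential and using the form of $V$, we can write $e^{uL_n}$ as a mixture, with non-negative weights, of functions $e^{-Q}$, where $Q$ is a non-negative quadratic form on $(\R^d)^n$. It is therefore enough to show that
\begin{equation}\label{eq:quadratic}
\E\Big[\int e^{-Q(X)}\mu_{\omega,n}^\beta(\dd X)\Big]\le c:=E\big[e^{-Q(X)}\big].
\end{equation}
Let $\phi$ be the centered Gaussian density of $(X_1,\dots,X_n)$ under $P$, and $\Sigma$ its covariance. Then $e^{-Q}\phi=c\,\phi_1$, where $\phi_1$ is a centered Gaussian density with covariance $\Sigma_1\le\Sigma$. Define
\[
U(b):=\int e^{\beta H_n(\gamma+b)}\phi_1(\gamma)\dd\gamma,\qquad b\in(\R^d)^n.
\]
This field is stationary and has mean $e^{n\lambda(\beta)}$. If $\xi$ has covariance $\Sigma-\Sigma_1$, then $\overline U(0)=Z_n^{\beta,0}$. Hence the left-hand side of \eqref{eq:quadratic} equals $c\,\E[U(0)/\overline U(0)]$, and Lemma~\ref{lem:ratio} applies. The statements on $f$ and $u_c$ follow from Jensen's inequality.
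\end{proof}

\section{Proof of Theorem~\ref{thm:zero}}
\label{sec:zero}

In this section, we use the notation of Section~\ref{sec:shear} with $\beta=1$, so that $G_n^0=\sup_\gamma A_0(\gamma)$. The role of the thermal fluctuations will be played by an energy gap. For $T\subseteq\{1,\dots,n\}$, let $\cG_T$ be the set of environments such that $G_n^0<\infty$ and
\begin{equation}\label{eq:gap}
A_0(\gamma)\le G_n^0-\#\{t\in T\colon|\gamma_t|\ge r\}\qquad\text{for all paths }\gamma.
\end{equation}
The following proposition replaces Theorem~\ref{thm:heat}.

\begin{proposition}\label{prop:gap}
There exists $C_1=C_1(d,r,\kappa)$ such that, for all $n$ and $T=\{t_1<\dots<t_k\}$,
\[
\P(\cG_T)\le C_1^k\prod_{i=1}^k\Delta_i^{-d/2}.
\]
\end{proposition}

We first explain how it implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Fix an integer $a\ge1$. Let $\cT$ be the collection of sets $T\subseteq\{1,\dots,n\}$ with $\Delta_i\ge a$ for all $i$, including the empty set. This collection is closed under taking subsets. Let $\omega+\psi_T$ be the environment obtained by adding $\psi$ to $\omega_t$ for each $t\in T$, and set
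\[
G[T]:=G_n^0(\omega+\psi_T)=\sup_\gamma\Big\{A_0(\gamma)+\sum_{t\in T}\psi(\gamma_t)\Big\}.
\]
Let $T^*\in\cT$ be a maximizer of $G[T]-|T|$, with ties broken by a fixed rule.

\smallskip First, we compare $G_n^u$ with $|T^*|$. Suppose that $\gamma$ visits the closed unit ball $j$ times. The times of the $a$-th, $2a$-th, \dots\ visits form a set $T\in\cT$ with $|T|=\lfloor j/a\rfloor$. For $u\le1/a$, we thus have
\[
A_0(\gamma)+uL_n(\gamma)\le A_0(\gamma)+|T|+1\le G[T]-|T|+1\le G[T^*]-|T^*|+1.
\]
Since $G[T^*]\le G_n^0+2|T^*|$, it follows that
\begin{equation}\label{eq:compare}
G_n^u-G_n^0\le|T^*|+1.
\end{equation}

Next, we claim that $\omega+\psi_{T^*}\in\cG_{T^*}$. Given $\gamma$, let $S:=\{t\in T^*\colon|\gamma_t|\ge r\}$. Then $\psi(\gamma_t)=0$ for $t\in S$, and the maximality of $T^*$ gives
\[
A_0(\gamma)+\sum_{t\in T^*}\psi(\gamma_t)\le G[T^*\setminus S]\le G[T^*]-|S|.
\]
This is \eqref{eq:gap} for the environment $\omega+\psi_{T^*}$.

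\smallskip For a deterministic set $T$, the law of $\omega+\psi_T$ has density $\prod_{t\in T}D(\omega_t)$ with respect to $\P$. By H\"older's inequality and Proposition~\ref{prop:gap}, for $T\in\cT$ with $|T|=k\ge1$,
\[
\P(T^*=T)\le\P(\omega+\psi_T\in\cG_T)\le\E[D(\omega_1)^4]^{k/4}\,\P(\cG_T)^{3/4}\le C_2^k\prod_{i=1}^k\Delta_i^{-3d/8},
\]
where $C_2$ depends on neither $a$ nor $n$. Since $3d/8>1$, we can choose $a$ such that $C_2\sum_{j\ge a}j^{-3d/8}\le1/2$. Then $\P(|T^*|=k)\le2^{-k}$, and hence $\E[|T^*|]\le2$. Together with \eqref{eq:compare}, this proves the theorem with $u_0=1/a$.
\end{proof}

The proof of Proposition~\ref{prop:gap} rests on a deterministic packing lemma. For $y,y'\in\sE$, let $d_H(y,y'):=\#\{i\colon y_i\ne y'_i\}$.

\begin{lemma}\label{lem:packing}
Let $\cY\subseteq\sE$ be finite, and let $(m_y)_{y\in\cY}$ be vectors in $\sE$ such that
\begin{equation}\label{eq:monotone}
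\langle m_y-m_{y'},y-y'\rangle\ge d_H(y,y')\qquad\text{for all }y,y'\in\cY.
\end{equation}
Set $\zeta_y:=y+m_y$ and $C_0:=(2\cdot5^d)^{4/3}$. Then any ball of radius $\sqrt k$ in $\sE$ contains $\zeta_y$ for at most $C_0^k$ elements $y\in\cY$.
\end{lemma}

\begin{proof}
For $S\subseteq\{1,\dots,k\}$, let $\Pi_S$ be the orthogonal projection, with respect to $\langle\cdot,\cdot\rangle$, onto the subspace $\sE_S:=\{v\colon v_i=0\text{ for }i\notin S\}$. Given a real number $s>0$, call $\cY'\subseteq\cY$ an \emph{$s$-cluster} if there exists $S$ with $|S|\le s$ such that
\begin{itemize}
\item the elements of $\cY'$ agree in all coordinates $i\notin S$, and
\item the points $\Pi_S\zeta_y$, $y\in\cY'$, lie in a ball of radius $\sqrt s$ in $\sE_S$.
\end{itemize}
Let $\Phi(s)$ be the maximal size of an $s$-cluster. We have to bound $\Phi(k)$. For $s<1$, the set $S$ is empty and so $\Phi(s)\le1$.

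Let $s\ge1$ and consider an $s$-cluster. Since $\dim\sE_S\le ds$, the ball of radius $\sqrt s$ can be covered by at most $5^{ds}$ balls of radius $\sqrt s/2$. We split the cluster accordingly. If $y$ and $y'$ are in the same part, then $y-y'\in\sE_S$, and \eqref{eq:monotone} and \eqref{eq:minty} give
\[
d_H(y,y')\le\langle\Pi_S(m_y-m_{y'}),y-y'\rangle\le\tfrac14\|\Pi_S(\zeta_y-\zeta_{y'})\|^2\le\frac s4.
\]
In each non-empty part, fix an element $y^0$ and split the part further according to the value of $S':=\{i\colon y_i\ne y_i^0\}\subseteq S$. This produces at most $2^s$ classes. The elements of a class agree outside $S'$, and $|S'|\le s/4$. Moreover, $\Pi_{S'}=\Pi_{S'}\Pi_S$, so the points $\Pi_{S'}\zeta_y$ lie in a ball of radius $\sqrt{s/4}$. Thus each class is an $s/4$-cluster, and
\[
\Phi(s)\le(2\cdot5^d)^s\,\Phi(s/4).
\]
Iterating this inequality gives $\Phi(k)\le C_0^k$.
\end{proof}

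\begin{proof}[Proof of Proposition~\ref{prop:gap}]
For $M>0$, let $\cG_{T,M}$ be the set of environments in $\cG_T$ for which some path $\gamma$ satisfies $A_0(\gamma)>G_n^0-\frac12$ and $\|\eta_0(\gamma)\|<M$. These sets increase to $\cG_T$ as $M\to\infty$, so it suffices to bound $\P(\cG_{T,M})$ uniformly in $M$. For $R>0$, define
\[
\cY:=\big\{y\in(2r\Z^d)^k\cap B_R\colon\omega^y\in\cG_{T,M}\big\}.
\]
By Lemma~\ref{lem:shear}(i) and \eqref{eq:J}, as $R\to\infty$,
\begin{equation}\label{eq:count}
\E[|\cY|]=(1+o(1))\frac{\vol(B_R)}{(2r)^{dk}J}\,\P(\cG_{T,M}).
\end{equation}

Let $G(y):=\sup_\gamma A_y(\gamma)$. By Lemma~\ref{lem:shear}(i), every $y\in\cY$ satisfies
\begin{equation}\label{eq:gapy}
A_y(\gamma)\le G(y)-\#\{i\colon|\gamma_{t_i}-y_i|\ge r\}\qquad\text{for all paths }\gamma,
\end{equation}
and there is a path $\gamma^y$ with $A_y(\gamma^y)>G(y)-\frac12$ and $\|\eta_y(\gamma^y)\|<M$. From \eqref{eq:gapy}, we see that $|\gamma^y_{t_i}-y_i|<r$ for all $i$. We now check that $m_y:=y+\eta_y(\gamma^y)$ satisfies \eqref{eq:monotone}.

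Let $y\ne y'$ be in $\cY$. If $y_i\ne y_i'$, then $|y_i-y_i'|\ge2r$ and hence $|\gamma^{y'}_{t_i}-y_i|\ge r$. Therefore \eqref{eq:gapy} gives
\[
A_y(\gamma^y)-A_y(\gamma^{y'})\ge d_H(y,y')-\tfrac12\ge\tfrac12d_H(y,y').
\]
Adding the same inequality with $y$ and $y'$ exchanged, and then using \eqref{eq:support} twice, we get
\[
d_H(y,y')\le\big(\ell_{\gamma^y}(y)-\ell_{\gamma^y}(y')\big)+\big(\ell_{\gamma^{y'}}(y')-\ell_{\gamma^{y'}}(y)\big)\le\langle m_y-m_{y'},y-y'\rangle.
\]

Thus Lemma~\ref{lem:packing} applies. The balls of radius $\sqrt k$ around the points $\zeta_y=2y+\eta_y(\gamma^y)$ are contained in $B_{2R+M+\sqrt k}$, and no point is covered more than $C_0^k$ times. Hence
\[
|\cY|\,\vol(B_{\sqrt k})\le C_0^k\vol(B_{2R+M+\sqrt k}).
\]
The ball $B_{\sqrt k}$ contains a cube of side $2/\sqrt d$, so its volume is at least $(2/\sqrt d)^{dk}$. Comparing with \eqref{eq:count} and letting $R\to\infty$, we conclude that
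\[
\P(\cG_{T,M})\le C_0^k(2r\sqrt d)^{dk}J.
\]
In view of \eqref{eq:J}, this is the desired bound.
\end{proof}

\section{Discussion on Conditions~\ref{cond:1} and~\ref{cond:2}}
\label{sec:cond}

Condition~\ref{cond:1} holds whenever $K\in C^2(\R^d)$ and its Hessian is bounded from above. No symmetry or convexity is required. This covers, for example,
\begin{itemize}
\item Gaussian densities and their finite mixtures,
\item the density proportional to $\exp(-\sqrt{1+|z|^2})$, which has exponential tails, and
\item the densities proportional to $(1+|z|^2)^{-\alpha}$ with $\alpha>d/2$.
\end{itemize}
It excludes lattice walks, and this is a real limitation of the method. Between two times at distance $\Delta$, the proof shears the environment by an amount of order $\Delta^{-1/2}$ per step, which costs $O(1)$ in total by \eqref{eq:cond1}. On the lattice only integer shears are available, and the corresponding cost bound is linear in the displacement.

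\smallskip Condition~\ref{cond:2} holds for the standard Gaussian environment with finite range of dependence.

\begin{proposition}\label{prop:example}
Let $\omega_1=\chi*\Xi$, where $\Xi$ is a white noise on $\R^d$ and $\chi\ge0$ is a smooth, compactly supported function that is not identically zero. Assume that $K(z)\ge c|z|-C$ for some $c,C>0$. Then Condition~\ref{cond:2} holds.
\end{proposition}

\begin{proof}
The supremum of $|\omega_1|$ over a unit cube has finite moments of all orders. By the Borel--Cantelli lemma, almost surely $\omega_t(x)=o(|x|)$ as $|x|\to\infty$, for every $t$. Together with the lower bound on $K$, this gives $G_n^0<\infty$.

Suppose that $\chi$ is supported in $\{|x|\le r_0\}$. Let $g:=2\big(\int\chi\big)^{-1}\1_{\{|x|\le1+r_0\}}$ and $\psi:=\chi*g$. Then $\psi$ has the required shape with $r=1+2r_0$, and $\omega_1+\psi=\chi*(\Xi+g)$. By the Cameron--Martin theorem, the law of $\Xi+g$ has a density with respect to the law of $\Xi$, and this density has finite moments of all orders. Since $D(\omega_1)$ is its conditional expectation given $\omega_1$, the claim follows from Jensen's inequality.
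\end{proof}

\begin{remark}
In Sections~\ref{sec:shear}--\ref{sec:gauss}, we used only two properties of the weight $\gamma\mapsto e^{\beta H_n(\gamma)}$: it has a finite mean, and its law is invariant under translations of $(\R^d)^n$. Consider the Brownian polymer in a Poissonian environment \cite{CY05} or in a mollified white noise \cite{MSZ16}, observed at integer times. The weight of $\gamma$ is then the partition function of the Brownian bridges through $\gamma_1,\dots,\gamma_n$, and it has both properties. Theorems~\ref{thm:main}, \ref{thm:heat} and~\ref{thm:gauss} therefore hold for these models as well, with the defect acting at integer times.
\end{remark}

\end{document}
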